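\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\avg}{avg}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\allowdisplaybreaks

\title[Worst-Case Coverage for Transfer Errors]{The Worst-Case Coverage of Forecast Intervals for Transfer Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrews, Fudenberg, Lei, Liang and Wu forecast a model's error in a new domain by pooling its errors over all ways of training on $r$ of $n$ observed domains and testing on another. Their coverage guarantee loses an amount of order $r/n$. We determine how much can actually be lost. For weighted exchangeable domains, linear programming gives the worst-case coverage up to rounding. For independent domains, we find the order of the worst-case loss for every $r$ and every bound on the likelihood ratio. In the i.i.d.\ case it is $\min\{r/n,\,(r/n)^{1/4}(n-r)^{-1/2}\}$, so the intervals are asymptotically valid for all prediction methods exactly when $n-r\to\infty$. We also find leading constants, and correct the two-sided and weighted forms of the original guarantee.
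\end{abstract}

\maketitle

\section{Introduction}

A model estimated in some places is often put to work in others. For example, a policymaker may pool experiments from twenty regions to predict the effect of a program in a new region, or a firm may pool its existing markets to predict demand in a market it plans to enter. Each would like to know how large the resulting \emph{transfer error} is likely to be.

\citet{AFLLW}, henceforth AFLLW, give an answer that applies to any prediction method. An analyst with data from $n$ domains trains the method on every set of $r$ domains, tests it on each remaining domain, and reports quantiles of the pooled errors. When domains are exchangeable, the $\tau$th quantile bounds the error in a new domain with probability at least $\tau(n-r)/(n+1)$. This guarantee deteriorates quickly in $r$. If the method is trained on half of the domains, the 95th percentile is certified only at a level below $1/2$, however many domains there are.

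This paper shows that most of that loss cannot occur, and determines how much can. We keep the intervals of AFLLW and place no restriction on the prediction method.

Section \ref{sec:framework} sets out the framework. It also shows by example that the two-sided and weighted bounds in Theorem 1 of AFLLW do not hold as stated.

Section \ref{sec:exch} considers exchangeable and weighted exchangeable domains. We give a formula for the worst-case coverage of both the one-sided and the two-sided interval, which is exact up to a rounding term. One consequence is that under exchangeability the one-sided interval has coverage at least
\[
\tau-\left(\frac{r+1}{n(n-r)}\right)^{1/3}.
\]
Thus the \emph{number} of held-out domains needs to be large, but their \emph{share} does not.

Section \ref{sec:indep} considers the setting of Theorem 1 of AFLLW, where domains are independent and the target domain may be drawn from a different distribution. If the likelihood ratio is at most $\Gamma$, the worst-case loss of coverage is of order
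\[
\min\left\{1,\ \frac{r+\Gamma}{n},\ \left(\frac{r+\Gamma}{n}\right)^{1/4}\left(\frac{\Gamma}{n-r}\right)^{1/2}\right\},
\]
uniformly in $r$ and $\Gamma$. Without distribution shift we also find leading constants. These show that the loss allowed by AFLLW is of the right order until $r$ reaches $n^{1/2}$ for exchangeable domains, and until $r$ reaches $n^{1/3}$ for i.i.d.\ domains, but not beyond. Section \ref{sec:app} evaluates the new guarantees at the sample sizes of their application. All proofs are in the appendix.

\subsection{Related Literature}

The closest work is AFLLW, whose bounds are the best we know of for these intervals. Their framework builds on conformal inference \citep{VGS} and weighted exchangeability \citep{TBCR}.

A second literature builds prediction intervals from cross-validated errors. The usual target there is the error of a model refitted on all of the data. For that target the jackknife can fail completely \citep{BCRT}, and guarantees for it rely on stability of the algorithm \citep{SL,ALS}. Our target is the error of a model fitted on $r$ domains, and no stability is needed. Like \citet{BCRT}, we reduce coverage under exchangeability to a question about a deterministic array.

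Finally, our results for independent domains use several established ideas. Jensen's inequality shows that averaging over splits is no worse than using one split \citep{Hoeffding,BKL,Cornec}. Localizing an empirical process near a quantile is due to \citet{Bahadur}; see \citet{Wendler} for quantiles of U-statistics of fixed order. \citet{Pournaderi} studies weighted quantiles for a single split, with the same centering that we use. Here the order $r+1$ may be as large as $n$, and most of the work lies in the matching examples and the constants.

\section{Framework}\label{sec:framework}

\subsection{Transfer errors}

Fix integers $1\le r<n$, and let $m=n-r$ and $N=n+1$. The analyst observes samples $S_1,\dots,S_n$, one for each domain, but not the target sample $S_N$. A \emph{cell} is a pair $(T,d)$, where $T$ is a set of $r$ training domains and $d\notin T$ is a test domain.

\begin{definition}
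A \emph{transfer error} is a real-valued function $e_{T,d}=f(S_T,S_d,\xi_T,\xi_{T,d})$, where $S_T$ is the collection of training samples and the noise variables $\xi$ are i.i.d.\ uniform and independent of the samples.\footnote{If $f$ depends on the order of the training samples, read ``ordered tuple'' for ``set.'' The coverage guarantees and their proofs are unchanged.}
\end{definition}

The distribution of the samples involves a known function $\omega>0$. We use two assumptions, of which the second implies the first.

\begin{assumption}[Weighted exchangeability]\label{as:ex}
The law of $(S_1,\dots,S_N)$ is $\omega(s_N)\,Q(ds)$ for a measure $Q$ that is invariant under permutations of the coordinates.
\end{assumption}

\begin{assumption}[Independence]\label{as:ind}
The samples are independent, with $S_1,\dots,S_n\sim\mu$, $S_N\sim\nu$, and $\omega=d\nu/d\mu$.
\end{assumption}

When $\omega\equiv1$, these say that the $N$ samples are exchangeable and i.i.d., respectively. Write $\omega_d=\omega(S_d)$ and $w_d=\omega_d/\sum_{j\le N}\omega_j$. An \emph{environment} consists of a law for the samples, a function $\omega$, and a transfer error.

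\subsection{The analyst's problem}

The analyst wants to forecast $e_{\bT,N}$, where $\bT$ is an independent, uniformly drawn $r$-subset of $\{1,\dots,n\}$. The \emph{pooled distribution} $\hat F$ puts mass proportional to $\omega_d$ on each observed error $e_{T,d}$. For $\tau\in(0,1)$, let $\alpha=1-\tau$ and
\[
\overline e_\tau=\min\{t:\hat F((-\infty,t])\ge\tau\},\qquad
\underline e_\tau=\max\{t:\hat F([t,\infty))\ge\tau\}.
\]
The one-sided and two-sided forecast intervals have coverage
\[
p_1=\P(e_{\bT,N}\le\overline e_\tau),\qquad
p_2=\P(\underline e_\tau\le e_{\bT,N}\le\overline e_\tau).
\]
Statements about $p_2$ assume $\tau>1/2$, so that $\underline e_\tau\le\overline e_\tau$.

Suppose that $p_1\ge\ell(\tau)$ for all $\tau$ and all transfer errors. Replacing $e$ by $-e$ gives $\P(e_{\bT,N}\ge\underline e_\tau)\ge\ell(\tau)$, and therefore
\begin{equation}\label{eq:two}
p_2\ge2\ell(\tau)-1.
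\end{equation}
Say there are \emph{no ties} if $e_{\bT,N}$ almost surely differs from every observed error. In that case $\overline e_\tau\le\underline e_{1-\tau}$ also gives
\begin{equation}\label{eq:over}
p_1\le1-\ell(1-\tau),\qquad p_2\le1-2\ell(1-\tau).
\end{equation}

\subsection{The existing guarantee}

Theorem 1 of AFLLW states that, under Assumption \ref{as:ind},
\begin{equation}\label{eq:old}
p_1\ge\tau\,\frac mn\,\E[1-w_N],\qquad p_2\ge(2\tau-1)\,\frac mn\,\E[1-w_N].
\end{equation}
The first bound is correct when $\omega\equiv1$, where it reads $p_1\ge\tau m/N$. The other cases need amending. The proof of \eqref{eq:old} conditions on the unordered samples and then treats $\hat F$ as fixed, but $\hat F$ depends on which sample is the target. In the next two examples $r=1$, $\nu$ is uniform on $[0,1]$, and $e_{T,d}=S_d$.

\begin{example}[Two-Sided Intervals]
Let $\mu=\nu$, $n=20$ and $\tau=0.95$. The interval runs from the 2nd to the 19th order statistic, so $p_2=17/21$. The bound in \eqref{eq:old} is $17.1/21$.
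\end{example}

\begin{example}[Weighted Intervals]
Let $\tau=1/2$ and $I=[0.46,0.56]$. Let $\mu$ spread mass $1/n$ uniformly on $I$ and the rest uniformly outside $I$. Then $\omega=0.1n$ on $I$ and $\omega=0.9n/(n-1)$ elsewhere. Hence $\E w_N\le0.01+o(1)$, and the first bound in \eqref{eq:old} is at least $0.495-o(1)$.

A target is covered when there is less observed weight below it than above it. The weights below and above $I$ are $(0.46+o_P(1))n$ and $(0.44+o_P(1))n$. So, outside an event of vanishing probability, a target above $I$ is not covered, and a target in $I$ is covered only if more of the observed points in $I$ lie above it than below it. With probability tending to $e^{-1}$ there are no such points. By symmetry, $\limsup p_1\le0.46+0.05(1-e^{-1})<0.492$.
\end{example}

\section{Baseline Setting: Exchangeable Domains}\label{sec:exch}

\subsection{A random split}

Fix a positive probability vector $w$ on $\{1,\dots,N\}$. Draw a target $J$ according to $w$, draw $T$ uniformly among the $r$-sets that exclude $J$, and let $H$ contain the remaining $m$ domains. Write $P_w$ and $E_w$ for probability and expectation over this split. For $\lambda\in\R_+^N$ and a linear order $\prec$ on the domains, let
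\[
X_\prec(\lambda)=\sum_{i\in H,\ i\prec J}\lambda_i,\qquad Y(\lambda)=\sum_{i\in H}\lambda_i .
\]

\begin{definition}
The one-sided and two-sided \emph{values} of $w$ are
\begin{align*}
V_1(w)&=\min_{\prec}\ \max_{\lambda\ge0}\ E_w\big[\min\{1,X_\prec(\lambda)\}-\alpha Y(\lambda)\big],\\
V_2(w)&=\min_{\prec,\prec'}\ \max_{\lambda,\lambda'\ge0}\ E_w\big[\min\{1,X_\prec(\lambda),X_{\prec'}(\lambda')\}-\alpha Y(\lambda+\lambda')\big].
\end{align*}
\end{definition}

Each inner problem is a linear program. With equal weights, the order in $V_1$ is irrelevant.

\subsection{Results}

Our first result identifies these values with the worst-case coverage.

\begin{theorem}\label{thm:ex}
Let $s\in\{1,2\}$. Under Assumption \ref{as:ex},
\[
p_s\ge\E V_s(w).
\]
Conversely, for every positive probability vector $w$ there is an environment satisfying Assumption \ref{as:ex}, whose normalized weights are always a rearrangement of $w$, in which
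\[
p_s\le V_s(w)+sn\binom nr^{-1}\max_jw_j .
\]
\end{theorem}

To see where the formula comes from, fix the errors in all cells, and order the domains by the quantile the analyst would report if that domain were the target. An error that exceeds its own target's quantile also exceeds the quantile of every earlier domain $i$. But at most a share $\alpha$ of the errors that avoid $i$ can do so. This gives one constraint for each domain, and $\lambda_i$ is its multiplier. Using only the first constraint recovers the bound $\tau m/N$. Spreading the multipliers over several domains does much better when $r$ is large.

\begin{corollary}\label{cor:ex}
Suppose Assumption \ref{as:ex} holds. Let $1\le L\le n$, and let $\Pi_L$ be the sum of the $L$ largest entries of $w$. Then
\begin{align}
p_1&\ge\tau\,\frac mn\,\E[1-\Pi_1],\label{eq:a}\\
p_1&\ge\tau-\E\Pi_L-\frac12\sqrt{\frac r{mL}}.\label{eq:b}
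\end{align}
If $\omega\equiv1$, then also
\begin{align}
p_1&\ge\tau-\left(\frac{r+1}{nm}\right)^{1/3},\label{eq:c}\\
p_1&\ge\frac m{m+1}\left(1-\binom rL\Big/\binom NL\right)-\frac{\alpha Lm}N.\label{eq:d}
\end{align}
\end{corollary}

Inequalities \eqref{eq:a} and \eqref{eq:two} repair \eqref{eq:old}. At $L=1$ the right side of \eqref{eq:d} is $\tau m/N$, so the best choice of $L$ is never worse than the bound of AFLLW. For small $r$, that bound cannot be improved except by rounding.

\begin{claim}\label{cl:small}
If $r(r+1)\le\alpha m$, some exchangeable environment has $p_1\le\tau m/N+1/\big(N\binom nr\big)$.
\end{claim}

\section{Independent Domains}\label{sec:indep}

The environments that attain Theorem \ref{thm:ex} draw the domains without replacement from a population of size $N$. Independence rules these out, and leads to a smaller loss.

\subsection{The order of the loss}

For $\Gamma\ge1$, define
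\[
\Delta=\min\left\{1,\ \frac{r+\Gamma}n,\ \left(\frac{r+\Gamma}n\right)^{1/4}\left(\frac\Gamma m\right)^{1/2}\right\}.
\]

\begin{theorem}\label{thm:ind}
\textup{(a)} Suppose Assumption \ref{as:ind} holds with $\omega\le\Gamma$. Then
\[
p_1\ge\tau-24\Delta,\qquad p_2\ge2\tau-1-48\Delta .
\]
If there are no ties, then also $p_1\le\tau+24\Delta$ and $p_2\le2\tau-1+48\Delta$.

\textup{(b)} For every $\tau$ there are $c>0$ and $n_0$ with the following property. For all $n\ge n_0$, $1\le r<n$ and $\Gamma\ge1$, some environment satisfying Assumption \ref{as:ind} with $\Gamma^{-1}\le\omega\le\Gamma$ has
\[
p_1\le\tau-c\Delta,\qquad p_2\le2\tau-1-c\Delta .
\]
\end{theorem}

The last term in $\Delta$ has a simple explanation. The pooled quantile typically lies in a window of probability about $\epsilon=\sqrt{(r+\Gamma)/n}$ around the population quantile. Sampling error at a fixed threshold averages out, so only its variation within this window affects coverage. With $m$ held-out domains, that variation is of order $\sqrt{\Gamma\epsilon/m}$. The examples in part (b) make it correlated with the position of the quantile: the same domains move the quantile when used for training and fill the window when used for testing.

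The next result gives a bound that is more useful for small $r$, and covers unbounded likelihood ratios.

\begin{corollary}\label{cor:ind}
Suppose Assumption \ref{as:ind} holds. If $\omega\le\Gamma$, then $p_1\ge\tau\frac mn(1-\Gamma/N)$. For fixed $\mu$ and $\nu$, with no bound on $\omega$, we have $p_1\ge\tau-o(1)$ as $m\to\infty$, uniformly over $r$ and over transfer errors.
\end{corollary}

When $\omega$ is known only to lie in $[\Gamma^{-1},\Gamma]$, AFLLW report the largest quantile over all such ratios. This is at least $\overline e_\tau$, so our lower bounds on $p_1$ apply to it as well. In particular, the loss for small $r$ is linear in $\Gamma$, whereas their guarantee is $\tau m/(n+\Gamma^2)$.

\subsection{Leading constants}

Now let $\omega\equiv1$. Let $g_{\rm ex}$ and $g_{\rm iid}$ be the suprema of $\tau-p_1$ over exchangeable and i.i.d.\ environments. Let $z$ be the $\tau$th quantile of the standard normal distribution, and let $\kappa$ be the standard normal density at $z$.

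\begin{theorem}\label{thm:const}
Fix $\tau$, let $n\to\infty$, and let $r$ depend on $n$. Then
\begin{align*}
\textup{(a)}\quad g_{\rm ex}&\sim
\begin{cases}
\tau(r+1)/n&\text{if }r/n^{1/2}\to0,\\[2pt]
\big(3\kappa^2r/(nm)\big)^{1/3}&\text{if }r/n^{1/2}\to\infty\text{ and }m\to\infty;
\end{cases}\\[4pt]
\textup{(b)}\quad g_{\rm iid}&\sim
\begin{cases}
\tau(r+1)/n&\text{if }r/n^{1/3}\to0,\\[2pt]
\big(\kappa/(2\sqrt\pi)\big)^{1/2}\,r^{1/4}n^{-3/4}&\text{if }r/n^{1/3}\to\infty\text{ and }r/n\to0.
\end{cases}
\end{align*}
\end{theorem}

Split conformal prediction has the same worst-case marginal coverage for exchangeable and i.i.d.\ data. Here the two assumptions differ. When $r=n/2$, for instance, the loss is of order $n^{-1/3}$ under the first and $n^{-1/2}$ under the second.

\section{Application}\label{sec:app}

AFLLW forecast errors in predicting certainty equivalents, with $\tau=0.95$. The first four rows of Table \ref{tab:levels} use values of $(n,r)$ from their analysis. The last row trains on half of their 44 domains.

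\begin{table}[h]
\centering
\begin{tabular}{cc|ccc|cc}
\hline
&&\multicolumn{3}{c|}{One-sided}&\multicolumn{2}{c}{Two-sided}\\
$n$&$r$&By \eqref{eq:old}&By \eqref{eq:d}&$L$&Stated in \eqref{eq:old}&By \eqref{eq:d} and \eqref{eq:two}\\
\hline\hline
44&1&0.907&0.907&1&0.860&0.815\\
44&3&0.865&0.882&2&0.820&0.764\\
24&3&0.798&0.861&2&0.756&0.722\\
24&5&0.722&0.842&2&0.684&0.684\\
44&22&0.464&0.813&5&0.440&0.627\\
\hline
\end{tabular}
\medskip
\caption{Coverage levels for exchangeable domains, rounded down.}\label{tab:levels}
\end{table}

The one-sided guarantee improves already at $r=3$. The two-sided level in the first row has to be lowered: some exchangeable environment has $p_2<0.821$ (see Appendix \ref{app:cor}). The intervals themselves are unchanged, so the comparison that AFLLW draw between economic models and black box algorithms is unaffected.

\section{Conclusion}

Pooled quantiles of transfer errors remain reliable when the prediction method is trained on most of the available domains, provided that many are still held out. We have found their worst-case coverage up to rounding under weighted exchangeability, and the order of the worst-case loss for all $r$ and $\Gamma$ under independence.

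Under independence we have not found the leading constant when $r$ is of order $n^{1/3}$ or of order $n$, or when $\Gamma>1$. The constant 24 in Theorem \ref{thm:ind} is not optimized, and Corollary \ref{cor:ex} gives better numbers at the sample sizes in Table \ref{tab:levels}.

\appendix
\numberwithin{equation}{section}

\section{Proofs}

\subsection{Notation}

Let $k=r+1$, $\rho=r/n$ and $[L]=\{1,\dots,L\}$. There are $K=m\binom nr$ observed cells and $N\binom nr$ cells in all. We write $\avg$ for a uniform average, $\|\cdot\|_p$ for the $L^p$ norm, and $\cN$ for a standard normal variable. Positive constants $c,C$ depend only on $\tau$. Other symbols are local to each subsection. We use two standard tools.

\emph{Blocking} \citep[Section 5]{Hoeffding}. An average over all $r$-subsets of $[n]$ is a mixture of averages over $\lfloor n/r\rfloor\ge n/(2r)$ disjoint subsets. For i.i.d.\ samples, Jensen's inequality therefore bounds its centered absolute moments by those of an average of $\lfloor n/r\rfloor$ independent terms. The same applies to cells, with $k$ in place of $r$.

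\emph{A maximal inequality.} Let $(u_d,y_d)_{d\le M}$ be i.i.d., let $I$ be an interval, and let $R(t)$ be $\avg_du_d\one\{y_d\in I,\,y_d\le t\}$ minus its mean. Symmetrization with independent signs $\varepsilon_d$, followed by L\'evy's inequality for the partial sums ordered by $y_d$, gives
\begin{equation}\label{eq:max}
\E\sup_t|R(t)|^p\le2^{p+1}\,\E\big|\avg_d\varepsilon_du_d\one\{y_d\in I\}\big|^p,\qquad p\ge1.
\end{equation}
The same holds with $y_d>t$ in place of $y_d\le t$.

\subsection{Proof of Theorem \ref{thm:ex}}\label{app:ex}

Fix the errors in all cells. Under $P_w(\cdot\mid i\in H)$, each cell $(T,d)$ that avoids $i$ has probability proportional to $w_d$. So the conditional law of $e_{T,J}$ is the pooled distribution computed without domain $i$. Let $q_i$ and $q_i'$ be the corresponding values of $\overline e_\tau$ and $\underline e_\tau$.

\begin{lemma}\label{lem:sym}
Under Assumption \ref{as:ex}, $p_1=\E P_w(e_{T,J}\le q_J)$ and $p_2=\E P_w(q'_J\le e_{T,J}\le q_J)$.
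\end{lemma}

\begin{proof}
Let $h_j$ be the fraction of cells with target $j$ that are covered by the interval computed without $j$, and let $h=\sum_jw_jh_j$. Then $h$ is invariant under relabeling the domains. Including the noise in $Q$, symmetry gives
\[
\int\omega_Nh_N\,dQ=\frac1N\int\sum_j\omega_jh_j\,dQ=\frac1N\int\Big(\sum_j\omega_j\Big)h\,dQ=\int\omega_Nh\,dQ.\qedhere
\]
\end{proof}

Call a function $y$ from cells to $[0,1]$ \emph{admissible} for $\prec$ if
\begin{equation}\label{eq:adm}
E_w\big[y(T,J)\one\{i\prec J\}\mid i\in H\big]\le\alpha\quad\text{for all }i.
\end{equation}
A set is admissible if its indicator is. Multiplying \eqref{eq:adm} by $\lambda_iP_w(i\in H)$ and summing gives $E_w[yX_\prec(\lambda)]\le\alpha E_wY(\lambda)$.

\emph{The guarantee.} Let $\prec$ order the domains by increasing $q_i$, and let $B=\{(T,j):e_{T,j}>q_j\}$. If $(T,j)\in B$ and $i\prec j$, then $e_{T,j}>q_i$. Hence $B$ is admissible. Since $1-\one_B\ge\min\{1,X_\prec(\lambda)\}-\one_BX_\prec(\lambda)$ for every $\lambda\ge0$, we obtain $1-P_w(B)\ge V_1(w)$.

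Likewise, $B'=\{(T,j):e_{T,j}<q_j'\}$ is admissible for the order $\prec'$ by decreasing $q_i'$. It is disjoint from $B$, so
\[
1-\one_B-\one_{B'}\ge\min\{1,X_\prec(\lambda),X_{\prec'}(\lambda')\}-\one_BX_\prec(\lambda)-\one_{B'}X_{\prec'}(\lambda').
\]
Thus $1-P_w(B\cup B')\ge V_2(w)$. Now apply Lemma \ref{lem:sym}.

\emph{The converse.} Take $s=2$ and orders that attain $V_2(w)$. Maximize $E_w[y+y']$ over $y$ admissible for $\prec$ and $y'$ admissible for $\prec'$, subject to $y+y'\le1$. By linear programming duality, the maximum is
\[
\min_{\lambda,\lambda'\ge0}E_w\big[\max\{0,\,1-X_\prec(\lambda),\,1-X_{\prec'}(\lambda')\}+\alpha Y(\lambda+\lambda')\big]=1-V_2(w).
\]
Condition \eqref{eq:adm} is vacuous for the last domain in each order, so only $2n$ constraints link different cells. An optimal extreme point is therefore fractional in at most $2n$ cells: otherwise some nonzero perturbation of those cells would be feasible in both directions. Setting the fractional cells to zero leaves disjoint admissible sets $B,B'$ with
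\[
P_w(B\cup B')\ge1-V_2(w)-2n\binom nr^{-1}\max_jw_j.
\]

Any disjoint admissible sets can be made uncovered, as follows. Let the samples be the labels $1,\dots,N$ in random order, with $\omega(j)=w_j$ and with $Q$ giving mass $1/n!$ to each ordering. Indexing cells by labels, let $e_{T,j}$ be the $\prec$-rank of $j$ on $B$, minus the $\prec'$-rank of $j$ on $B'$, and zero elsewhere. By \eqref{eq:adm}, $q_i$ is smaller than the $\prec$-rank of $i$. So no cell in $B$ is covered, and similarly for $B'$. Lemma \ref{lem:sym} gives $p_2\le1-P_w(B\cup B')$. For $s=1$, omit the primed objects. \qed

\subsection{Proofs of Corollary \ref{cor:ex} and Claim \ref{cl:small}}\label{app:cor}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
Relabel the domains so that $\prec$ is the usual order. We make four choices of $\lambda$. Note that $P_w(i\in H)=(1-w_i)m/n$, and that a variable $Y$ with mean one satisfies
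\begin{equation}\label{eq:minY}
E\min\{1,Y\}=1-\tfrac12E|Y-1|\ge1-\tfrac12\sqrt{\Var Y}.
\end{equation}

For \eqref{eq:a}, take $\lambda=\one_{[1]}$. Then $X=Y=\one\{1\in H\}$, and the objective is $\tau(1-w_1)m/n$.

For \eqref{eq:b}, take $\lambda=\frac n{mL}\one_{[L]}$, so that $E_wY\le1$. Given $J=j>L$, the variable $X=Y$ is a scaled hypergeometric with mean one and variance at most $r/(mL)$. Now use \eqref{eq:minY} and $P_w(J\le L)\le\Pi_L$.

For \eqref{eq:c}, take $\lambda=\frac N{mL}\one_{[L]}$. Then $E_wY=1$ and $\Var Y\le k/(mL)$. Since $P_w(J<i\mid i\in H)=(i-1)/n$, we have $E_w[Y-X]=(L-1)/(2n)$. As $\min\{1,X\}\ge\min\{1,Y\}-(Y-X)$,
\[
p_1\ge\tau-\frac{L-1}{2n}-\frac12\sqrt{\frac k{mL}}.
\]
Choose $L=\lceil(n^2k/m)^{1/3}\rceil\le n$.

For \eqref{eq:d}, take $\lambda=\one_{[L]}$. Then $E_wY=Lm/N$. The integer $X$ is positive exactly when the smallest index outside $T$ is at most $L$ and is not $J$. Given $T$, the target is uniform on $m+1$ indices, so this event has the probability shown in \eqref{eq:d}.
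\end{proof}

\begin{proof}[Proof of Claim \ref{cl:small}]
Each domain belongs to $k\binom nr$ cells, so at most $k^2\binom nr$ cells meet $[k]$. By hypothesis, $k^2\binom nr\le\lfloor\alpha K\rfloor+k\binom nr$. Choose a set $B$ of exactly $\lfloor\alpha K\rfloor+k\binom nr$ cells that includes all of them.

For $i\le k$, condition \eqref{eq:adm} ignores the $k\binom nr$ cells of $B$ that contain $i$. For $i>k$, it ignores the $k\binom nr$ cells of $B$ with target in $[k]$. In both cases it counts at most $\lfloor\alpha K\rfloor$ cells out of $K$, so $B$ is admissible. The construction in Appendix \ref{app:ex} gives $p_1\le\lceil\tau K\rceil/\big(N\binom nr\big)$.
\end{proof}

For the example in Section \ref{sec:app}, let $n=44$, $r=1$ and $\tau=0.95$. The set $B$ above consists of the 174 cells that meet $\{1,2\}$ and any 8 others. Build $B'$ in the same way from an order that begins with $3,4$. The extra cells can be chosen so that the two sets share only the 8 cells that meet both pairs. Deleting these from $B'$ gives $p_2\le1-356/1980<0.821$.

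\subsection{Proofs of Corollary \ref{cor:ind} and Theorem \ref{thm:ind}(a)}\label{app:upper}

\begin{proof}[Proof of Corollary \ref{cor:ind}]
By symmetry, $\E\Pi_L=\int\omega_N\Pi_L\,d\mu^N=N^{-1}\int(\sum_j\omega_j)\Pi_L\,d\mu^N$. The last integrand is the sum of the $L$ largest $\omega_j$. Hence, for every $M>0$,
\[
\E\Pi_L\le\frac{LM}N+\int(\omega-M)_+\,d\mu .
\]
The first statement follows from \eqref{eq:a} with $M=\Gamma$. For the second, use \eqref{eq:b} with $L=\lceil n/\sqrt m\rceil$ and $M=m^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}(a)]
By \eqref{eq:two} and \eqref{eq:over}, it suffices to bound $\tau-p_1$. Corollary \ref{cor:ind} gives $\tau-p_1\le(r+\Gamma)/n$, so only the last term of $\Delta$ remains.

We may assume that $e_{\bT,N}$ is uniform on $[0,1]$. Indeed, let $F$ be its distribution function, and in each cell draw $\tilde e$ uniformly from $[F(e-),F(e)]$ with fresh noise. Then $\tilde e_{\bT,N}$ is uniform and $e=F^{-1}(\tilde e)$ almost surely. Since $\omega>0$, this identity also holds in the observed cells. Nondecreasing maps commute with $\overline e_\tau$, so $e$ is covered whenever $\tilde e$ is.

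Let $q=\overline e_\tau$ and $G_T(t)=\P(e_{T,N}\le t\mid S_T,\xi_T)$. Averaging over observed sets and cells, define
\[
G=\avg_TG_T,\qquad\Psi(t)=\avg_{T,d}\,\omega_d\big(\one\{e_{T,d}\le t\}-\tau\big),\qquad Z=\Psi-(G-\tau).
\]
Then $p_1=\E G(q)$, and $\Psi(t)\ge0$ exactly when $t\ge q$. Moreover $Z=\avg_TZ_T$, where, given $(S_T,\xi_T)$, $Z_T$ is a centered average of $m$ i.i.d.\ terms. In particular $\E Z(\tau)=0$, so
\begin{equation}\label{eq:gap}
\tau-p_1=\E[Z(q)-Z(\tau)]-\E\Psi(q)\le\E[Z(q)-Z(\tau)].
\end{equation}

Let $M(h)=\sup_{|t-\tau|\le h}|Z(t)-Z(\tau)|$. An interval $I$ of length $h$ has $\E[\omega_d^2\one\{e_{T,d}\in I\}]\le\Gamma h$. Apply \eqref{eq:max} conditionally to $Z_T$ on each side of $\tau$, and average over $T$. This gives
\begin{equation}\label{eq:mod}
\|M(h)\|_2\le4\sqrt{\Gamma h/m}.
\end{equation}
If $r>n/2$, the result follows by taking $h=1$.

Otherwise let $\epsilon=\sqrt{(r+\Gamma)/n}$. Blocking gives $\Var G(t)\le r/(2n)$, and Jensen's inequality gives $\Var Z(t)\le\Gamma/m\le2\Gamma/n$. So $\Var\Psi(t)\le\frac52\epsilon^2$. Since $\E\Psi(t)=t-\tau$ on $[0,1]$, Chebyshev's inequality at $\tau\pm h$ yields $\P(|q-\tau|>h)\le5\epsilon^2/h^2$. With $h_j=9\epsilon\,4^j$,
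\begin{align}
\E|Z(q)-Z(\tau)|&\le\|M(h_0)\|_2+\sum_{j\ge0}\|M(h_{j+1})\|_2\,\P(|q-\tau|>h_j)^{1/2}\notag\\
&\le12\sqrt{\Gamma\epsilon/m}\,\Big(1+\frac{2\sqrt5}9\sum_{j\ge0}2^{-j}\Big)\le24\sqrt{\Gamma\epsilon/m}.\label{eq:peel}
\end{align}
Together with \eqref{eq:gap}, this proves the bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ind}(b)}

Our examples draw errors independently across cells given the samples. The following lemma controls the effect of this noise.

\begin{lemma}\label{lem:noise}
Let $y_i$ be independent, with continuous distribution functions $F_i$. Let $v_i\in[0,v]$ be weights that sum to one, let $\bar F=\sum_iv_iF_i$, and let $q=\min\{t:\sum_iv_i\one\{y_i\le t\}\ge\tau\}$. Then $\E\bar F(q)\le\tau+v$ and $\E|\bar F(q)-\tau|\le\sqrt{2v}$.
\end{lemma}

\begin{proof}
We have $t\le q$ exactly when $\sum_jv_j\one\{y_j<t\}<\tau$. So if $y_i'$ is an independent copy of $y_i$,
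\[
\E F_i(q)=\P(y_i'\le q)\le\P\Big(\sum_{j\ne i}v_j\one\{y_j<y_i'\}<\tau\Big)=\P(y_i\le q).
\]
Since $\sum_iv_i\one\{y_i\le q\}\le\tau+v$ almost surely, the first claim follows. The weighted empirical distribution function has variance at most $v/4$ at each point. Hence $\P(|\bar F(q)-\tau|>u)\le v/(2u^2)$, and integrating gives the second claim.
\end{proof}

\emph{Step 1: A family of environments.} Take $1\le\gamma\le\min\{\Gamma,n\}$ and $0<b\le1/4$, and set $s=b/\gamma$. Each sample is a symmetrically distributed label $x_d\in\{-1,0,1\}$, with $\mu(x\ne0)=s$ and $\nu(x\ne0)=b$. The likelihood ratio is $\gamma$ when $x\neq0$, and $\omega_\circ=(1-b)/(1-s)$ otherwise. We have $\max\{3/4,1/\gamma\}\le\omega_\circ\le1$. So $\Gamma^{-1}\le\omega\le\Gamma$ and $\bar\omega:=\avg_{d\le n}\omega_d\ge3/4$. Each cell has pooled weight at most $v=4\gamma/(3K)$.

Let $\tau_0=\tau$ if $\tau\le1/2$, and $\tau_0=\min\{\alpha,\tau-1/2\}$ otherwise. Let $h=b\tau_0$ and $0<a\le\tau_0/8$. We will choose functions $A_{T,d}\in[-2,2]$ and $B_{T,d}\in[-1,2/b]$ of the labels in a cell, such that $B_{T,d}$ has mean zero over $x_d\sim\nu$. Given the labels, draw the errors independently on $[0,1]$ with distribution functions
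\[
F_{T,d}(t)=\begin{cases}t+aA_{T,d}+a(t-\tau)B_{T,d}&\text{if }|t-\tau|\le h,\\ t&\text{if }|t-\tau|\ge\tau_0,\end{cases}
\]
interpolated linearly in between. The perturbation at $\tau\pm h$ is at most $3a$ in size, so all slopes are at least $1/2$.

Let $\bar F,\hat A,\hat B$ be the averages of $F_{T,d},A_{T,d},B_{T,d}$ under the pooled weights. Given the observed labels, let $G$ be the distribution function of $e_{\bT,N}$ and let $\bar A$ be the mean of $A_{\bT,N}$. Set $Z=\bar F-G$ and $D=\hat A-\bar A$. On $|t-\tau|\le h$ we have $Z(t)=aD+a(t-\tau)\hat B$. Hence $\sup|Z|\le a(|D|+h|\hat B|)$, and $Z$ has Lipschitz constant at most $C(|D|+|\hat B|)$.

Let $t^*=\bar F^{-1}(\tau)$. Since $p_1=\E\bar F(\overline e_\tau)-\E Z(\overline e_\tau)$ and $\bar F^{-1}$ is 2-Lipschitz, Lemma \ref{lem:noise} gives
\begin{equation}\label{eq:low}
\tau-p_1\ge\E Z(t^*)-v-C\sqrt v\;\E\big[|D|+|\hat B|\big].
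\end{equation}
If $a|\hat A|\le h/2$, then $|t^*-\tau|\le h$ and
\begin{equation}\label{eq:star}
Z(t^*)=aD-\frac{a^2\hat A\hat B}{1+a\hat B}.
\end{equation}

When $\tau>1/2$, the function $Z$ vanishes on $[0,1/2]$, and $\P(\underline e_\tau>1/2)\le Cv$ by Chebyshev's inequality. Lemma \ref{lem:noise} applied to $-e$ then gives $\P(e_{\bT,N}\ge\underline e_\tau)\le\tau+Cv$. Thus
\begin{equation}\label{eq:low2}
p_2\le p_1+\tau-1+Cv.
\end{equation}

\emph{Step 2: The loss from training.} Choose
\[
\gamma=\min\{\Gamma,r,m\},\quad b=\tfrac14\max\{\sqrt\rho,\gamma/r\},\quad\beta=(sm)^{-1/2},\quad\eta=\frac\beta{4\sqrt\rho},\quad\delta=\beta\sqrt\rho.
\]
If $r\le m$, then $\beta^2\le4r/m\le8\rho$. If $r>m$, then $\beta^2\le4/\sqrt\rho\le12\rho$. Hence
\begin{equation}\label{eq:par}
\beta^2\le12\rho,\qquad\eta<1,\qquad\sqrt\rho\le4b,\qquad\delta\ge2\min\{\rho,\ \rho^{1/4}\sqrt{\gamma/m}\}.
\end{equation}
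For a phase $\vartheta$, let $\Theta_T=\vartheta+\eta\sum_{i\in T}x_i$ and
\[
A_{T,d}=A_T=\sin\Theta_T-\E[\sin\Theta_T\mid\vartheta],\qquad B_{T,d}=\frac{|x_d|-x_d\cos\Theta_T}b-1 .
\]
We average over $\vartheta$ uniform on $[0,2\pi]$, and fix its value at the end. Shifting $\vartheta$ by $\pi$ reverses the sign of $D$, so $\E D=0$.

We first bound moments. Given $\vartheta$ and the labels in $T$, each of the sequences $\omega_dB_{T,d}$ and $(\omega_d-1)/b$, for $d\in[n]\setminus T$, is i.i.d.\ and centered. Their terms are at most $2/s$ in size when $x_d\ne0$, and at most one otherwise. So their averages have fourth moment at most $75\beta^4+17\beta^6\le C\beta^4$. Writing $\bar\omega_T=\avg_{d\notin T}\omega_d$, we have
\[
\hat B=\bar\omega^{-1}\avg_{T,d}\omega_dB_{T,d},\qquad D=\bar\omega^{-1}\avg_TA_T(\bar\omega_T-\bar\omega),\qquad\bar\omega=\avg_T\bar\omega_T .
\]
Blocking gives $\|\bar A\|_4\le C\sqrt\rho$. Therefore
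\begin{equation}\label{eq:mom}
\|\hat B\|_4\le C\beta,\qquad\|D\|_4\le Cb\beta,\qquad\|\hat A\|_4\le C\sqrt\rho .
\end{equation}

Next we show that $\hat A$ and $\hat B$ are negatively correlated. Let $(T,d)$ and $(T',d')$ be independent uniform observed cells, so that $\E[\hat A\hat B]=\E[\bar\omega^{-2}\omega_d\omega_{d'}A_{T'}B_{T,d}]$. Condition on the two cells and on all $|x_i|$, which fixes the weights. Averaging $-A_{T'}B_{T,d}$ over the phase and the signs gives
\[
\frac1{2b}\E\big[x_d\sin(\Theta_{T'}-\Theta_T)\,\big|\,T,d,T',(|x_i|)_i\big]=\frac{\sin\eta}{2b}\,\one\{d\in T',\,x_d\ne0\}(\cos\eta)^R,
\]
where $R$ counts the nonzero labels in $(T\triangle T')\setminus\{d\}$.

The event in the indicator has probability $\rho s$. Given this event, $\bar\omega$ has mean at most $2$, and $R$ has mean at most $2s\min\{r,m\}\le4s\rho m=1/(4\eta^2)$. Also $\cos\eta\ge e^{-\eta^2}$. By Jensen's inequality, $\bar\omega^{-2}(\cos\eta)^R$ has conditional mean at least $e^{-1/4}/4$. Since $\omega_d\omega_{d'}\ge3\gamma/4$ on the event,
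\begin{equation}\label{eq:cov}
-\E[\hat A\hat B]\ge c\rho\sin\eta\ge c\delta .
\end{equation}

It remains to bound $\mathcal R=Z(t^*)-aD+a^2\hat A\hat B$. If $a|\hat A|\le h/2$, then \eqref{eq:star} gives $|\mathcal R|\le2a^3|\hat A|\hat B^2$. Otherwise $2a|\hat A|/h>1$, and
\[
|\mathcal R|\le2a|D|+ah|\hat B|+a^2|\hat A\hat B|\le Ca^3\hat A^2\big(|D|/b^2+|\hat B|/b\big).
\]
By H\"older's inequality, \eqref{eq:mom} and \eqref{eq:par}, we get $\E|\mathcal R|\le Ca^3(\sqrt\rho\,\beta^2+\rho\beta/b)\le Ca^3\delta$.

Finally, $K\ge mn$ gives $v\le\beta^2/n$, and $\beta^2\le C\delta$. So \eqref{eq:low} and \eqref{eq:cov} show that, on average over $\vartheta$,
\[
\tau-p_1\ge\big(ca^2-Ca^3-Cn^{-1/2}\big)\delta .
\]
Choose $a$ small and then $n_0$ large, both depending only on $\tau$. Some fixed $\vartheta$ then has $p_1\le\tau-c\delta$. Inequality \eqref{eq:low2} holds for every $\vartheta$, so also $p_2\le2\tau-1-c\delta$.

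\emph{Step 3: The loss from weighting.} Suppose $\Gamma\ge2$ and $m\ge2$. Choose
\[
\gamma=\min\{\Gamma,n\},\quad b=1/4,\quad a=\tau_0/8,\quad A_{T,d}=b-|x_d|,\quad B_{T,d}=0.
\]
Then $\bar A=0$ and $a|\hat A|\le h/2$, so $Z(t^*)=aD$. The share of nonzero labels is $(\bar\omega-\omega_\circ)/(\gamma-\omega_\circ)$, from which
\[
D=\frac{\gamma\omega_\circ}{\gamma-\omega_\circ}\Big(\frac1{\bar\omega}-1\Big).
\]
The first factor lies in $[3/4,2]$. The variance $\sigma^2$ of $\bar\omega$ lies in $[\gamma/(16n),\gamma/n]$, and $\E(\bar\omega-1)^3\le(\gamma/n)\sigma^2\le\sigma^2$. By the Cauchy--Schwarz inequality,
\[
\E\Big[\frac1{\bar\omega}-1\Big]=\E\,\frac{(\bar\omega-1)^2}{\bar\omega}\ge\frac{\sigma^4}{\E[(\bar\omega-1)^2\bar\omega]}\ge\frac{\sigma^2}2 .
\]
Thus $\E D\ge c\gamma/n$ and $\E|D|\le C\sqrt{\gamma/n}$. As $K\ge n(n-1)$, we have $v\le C\gamma/n^2$. For large $n$, \eqref{eq:low} and \eqref{eq:low2} show that both intervals lose at least $c\gamma/n$.

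\emph{Step 4: Combining the examples.} If $\Gamma\le2\min\{r,m\}$, then in Step 2 we have $\gamma\ge\Gamma/2$ and $r+\Gamma\le3r$, so $\delta\ge c\Delta$ by \eqref{eq:par}. If $\Gamma>2m$ and $m\le r$, then in Step 2 we have $\gamma=m$ and $\rho\ge1/2$, so $\delta\ge1\ge\Delta$. In the remaining case $\Gamma>2r$ and $m>r$. Then Step 3 applies, with $\gamma/n\ge2\Delta/3$. \qed

\subsection{Proof of Theorem \ref{thm:const}(a)}

The first case follows from \eqref{eq:a} and Claim \ref{cl:small}. For the second, fix $\kappa'>0$ and let
\[
L=\big\lceil(3\kappa'^2n^2r/m)^{1/3}\big\rceil,\qquad a_i=(L-i)_+,\qquad\sigma^2=\rho(1-\rho)L^3/3 .
\]
Then $L/n\to0$. Also $\rho(1-\rho)L$ is of order $(r^2m/n^2)^{2/3}\to\infty$, so $L\to\infty$ and $L/\sigma\to0$. Write $a(U)=\sum_{i\in U}a_i$.

A sum over a simple random sample is asymptotically normal if the largest centered population value is negligible relative to the standard deviation of the sum \citep{Hajek}. This applies to $a(H)$, and to $a(T)$ given $J=j>L$. Both have variance $(1+o(1))\sigma^2$.

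\emph{Upper bound on the loss.} Take $\kappa'=\kappa$. Write $a(H)/E_wa(H)=1+v\zeta$, where $\zeta$ has mean zero and variance one. Since $E_wa(H)\sim(1-\rho)L^2/2$, we have $v\sim2L/(3\kappa n)$. Choose $\lambda_i=(1+vz)a_i/E_wa(H)$. Then $E_wY=1+vz$, and
\begin{gather*}
E_w(1-Y)_+=v\,\E(\cN-z)_++o(v)=v(\kappa-\alpha z)+o(v),\\
E_w[Y-X]=(1+vz)\frac{\sum_ia_i(i-1)}{n\sum_ia_i}\sim\frac L{3n}.
\end{gather*}
Since $\min\{1,X\}\ge1-(1-Y)_+-(Y-X)$, Theorem \ref{thm:ex} gives
\[
g_{\rm ex}\le v\kappa+\frac L{3n}+o(L/n)=(1+o(1))\frac Ln.
\]

\emph{Lower bound on the loss.} Let $\chi:\R\to[0,1]$ be nondecreasing and nonconstant, with two bounded derivatives and $\E\chi(\cN)>\alpha$. Take $\kappa'=\alpha\,\E\chi'(\cN)/\E\chi(\cN)$. Since $\E\chi'(\cN)=\E[\cN\chi(\cN)]$, we can make $\kappa'$ arbitrarily close to $\kappa$ by letting $\chi$ approximate $\one_{(z,\infty)}$.

The law of $a(T)$ given $J=j$ is the same for all $j>L$. Let $\zeta=(a(T)-E_w[a(T)\mid J>L])/\sigma$ and $\bar\chi=E_w[\chi(\zeta)\mid J>L]$. Define $y=1$ if $J\le L$ and $y=\theta\chi(\zeta)$ otherwise, where $\theta$ solves $P_w(J>L)\,\theta\bar\chi=\alpha$. Then $\theta\to\alpha/\E\chi(\cN)<1$ and $E_wy=\alpha+L/N$.

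We check that $y$ is nearly admissible. Fix $J=j>L$ and $i\ne j$. With probability $\rho$ we have $i\in T$, and in that case we swap $i$ with a uniform element $I$ of $H$. This produces the law of the split given $i\in H$. The swap changes $\zeta$ by $(a_I-a_i)/\sigma$, where $a_I$ has mean at most $L^2/(n-1)=o(L)$. The same coupling shows that $\zeta$ is still asymptotically standard normal given $i\in T$. A Taylor expansion gives, uniformly in $i$ and $j$,
\[
E_w[\chi(\zeta)\mid J=j,\,i\in H]=\bar\chi-\frac\rho\sigma\big(a_i\,\E\chi'(\cN)+o(L)\big).
\]
Now $\rho/\sigma\sim1/(\kappa'n)$ and $\theta\,\E\chi'(\cN)\to\kappa'$. Moreover $P_w(i<J\le L\mid i\in H)=a_i/n$ and $P_w(J>L\mid i\in H)=P_w(J>L)+O(1/n)$. So the left side of \eqref{eq:adm} is at most
\[
\frac{a_i}n+\Big(\alpha-\frac{a_i}n\Big)+o(L/n)=\alpha+o(L/n).
\]
Multiplying $y$ by $1-o(L/n)$ makes it admissible. By the duality in Appendix \ref{app:ex}, $V_1\le\tau-(1-o(1))L/n$. The rounding term in Theorem \ref{thm:ex} is at most $1/n=o(L/n)$. Letting $\kappa'\to\kappa$ completes the proof. \qed

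\subsection{Proof of Theorem \ref{thm:const}(b) when $r/n^{1/3}\to0$}

By \eqref{eq:a}, it suffices to find i.i.d.\ environments with $p_1\le\tau m/N+o(k/n)$. Choose $\eta\to0$ such that $\sqrt{k/n}=o(\eta/k)$. Let $s\in(0,1)$ solve $(1-s)^k+s\eta/2=\tau$, so that $s\ge\alpha/k$. Mark each domain independently with probability $s$.

Given the marks, draw the errors independently. If a cell has no marked domain, its error is uniform on $[0,1]$. If its target is marked, then with probability $\eta$ its error is uniform on $[1,2]$. In all other cases its error is uniform on $[2,3]$.

The fractions of cells with error at most $1$ and at most $2$ have means $\tau-s\eta/2$ and $\tau+s\eta/2$. By blocking, their standard deviations are $O(\sqrt{k/n})=o(s\eta)$, and deleting one domain changes them by at most $k/N$. So with probability tending to one, all the quantiles $q_j$ of Appendix \ref{app:ex} lie in $(1,2)$.

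A marked domain belongs to $k\binom nr\ge2n$ cells, each of which has error at most $2$ with conditional probability at most $\eta$. By Hoeffding's inequality and a union bound, with probability tending to one the fraction of these cells with error at most $2$ is below $\eta+n^{-1/3}$ for every marked domain.

Suppose both events occur, and let $j$ be the marked domain with the largest $q_j$. A covered cell with an unmarked target has error below $2$, hence at most $1$. So every covered cell has error at most $q_j$. Splitting according to whether $j\in H$,
\[
P_w(e_{T,J}\le q_J)\le P_w(e_{T,J}\le q_j)\le\frac mN\Big(\tau+\frac1K\Big)+\frac kN\big(\eta+n^{-1/3}\big).
\]
If either event fails, use instead the largest $q_j$ over all domains. This gives the same bound with last term $k/N$. Since $K\ge n(n-1)$, the result follows from Lemma \ref{lem:sym}. \qed

\subsection{Proof of Theorem \ref{thm:const}(b) when $r/n^{1/3}\to\infty$ and $r/n\to0$}

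Take any sequence of i.i.d.\ environments with uniformly distributed errors, and define $q,G,\Psi,Z$ as in Appendix \ref{app:upper}. Let $\epsilon=\sqrt{r/n}$ and $\delta=\sqrt{\epsilon/n}=r^{1/4}n^{-3/4}$. Then $\epsilon\to0$ and $r\epsilon\to\infty$. For a fixed cell $(T,d)$ with error $e$, and $i\in T$, let
\[
g_t(x)=\P(e\le t\mid S_d=x),\qquad\psi(x)=\P(e>\tau\mid S_i=x)-\alpha .
\]
Define
\[
\zeta_n=\epsilon\sum_{i\le n}\psi(S_i),\qquad Z_n(u)=\frac{Z(\tau+\epsilon u)-Z(\tau)}\delta,
\]
and let $W_n(u)$ be $(n\epsilon)^{-1/2}\sum_{i\le n}(g_{\tau+\epsilon u}-g_\tau)(S_i)$ minus its mean.

The variance $\sigma_n^2=r\E\psi^2$ of $\zeta_n$ is that of the projection of $\one\{e>\tau\}$ onto sums of functions of single training samples. So it is at most $1/4$. Also $\Var(W_n(u)-W_n(u'))\le|u-u'|$. By the Arzel\`a--Ascoli theorem we may pass to a subsequence along which $\sigma_n\to\sigma$ and all covariances of $(W_n,\zeta_n)$ converge. The summands tend to zero uniformly, so the finite-dimensional distributions converge to those of a centered Gaussian family $(W,\zeta)$.

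\emph{Step 1: The quantile.} Fix $u$. In the Hoeffding decomposition of $G(\tau)$, the terms of order $j$ have their variance multiplied by $\binom rj/\binom nj\le\rho^j$, and the noise contributes at most $1/\binom nr$. Hence $G(\tau)-\tau=-\epsilon\zeta_n+O_P(\epsilon^2)$. Blocking gives $G(\tau+\epsilon u)-G(\tau)=\epsilon u+O_P(\epsilon^{3/2})$. Also $Z(\tau+\epsilon u)=O_P(m^{-1/2})=o_P(\epsilon)$. So $\Psi(\tau+\epsilon u)/\epsilon=u-\zeta_n+o_P(1)$. Since $\Psi$ is monotone,
\[
(q-\tau)/\epsilon=\zeta_n+o_P(1).
\]

\emph{Step 2: The local process.} Let $\ell=\lfloor n/(2r)\rfloor$, so that $\ell\epsilon\to\infty$. An average over all observed cells is a mixture of averages over designs that pair each of $\ell$ disjoint training sets with each of the $n'\ge n/2$ remaining domains.

Let $y=\one\{e\le\tau+\epsilon u\}-\one\{e\le\tau\}$. Then $\delta(Z_n(u)-W_n(u))$ is the average over cells of
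\[
y-\E[y\mid S_T,\xi_T]-\E[y\mid S_d]+\E y .
\]
Within a design these terms are uncorrelated and have variance at most $\epsilon|u|$. So $\E(Z_n(u)-W_n(u))^2\le2|u|/\ell\to0$.

For tightness, randomize further by assigning each of the $n'$ test domains independently to a uniformly chosen training set of the design. Given the training samples and their noise, the resulting $n'$ errors are i.i.d.\ with law $\bar G$, the average of $\ell$ independent copies of $G_T$. An interval $I\subset[0,1]$ of length $\epsilon h$ has $\E\bar G(I)^2\le(\epsilon h)^2+\epsilon h/\ell$. By Jensen's inequality and \eqref{eq:max} with $p=4$,
\[
\E\sup_{t,t'\in I}|Z(t)-Z(t')|^4\le C\,\E\Big[\frac{\bar G(I)^2}{n^2}+\frac{\bar G(I)}{n^3}\Big]\le C\delta^4\big(h^2+o(1)h\big).
\]
A compact range of $u$ is covered by $O(1/h)$ such intervals, so $Z_n$ is asymptotically equicontinuous. Thus $W$ has a continuous version, and by Step 1, $(Z(q)-Z(\tau))/\delta$ converges in law to $W(\zeta)$.

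This sequence is uniformly integrable. Indeed, with $h_j$ as in \eqref{eq:peel}, its part on $\{|q-\tau|\le h_j\}$ is bounded in $L^2$ by \eqref{eq:mod}, and the rest has $L^1$ norm $O(2^{-j})$. Hence
\begin{equation}\label{eq:lim}
\delta^{-1}\E[Z(q)-Z(\tau)]\to\E W(\zeta).
\end{equation}

\emph{Step 3: Bounding the limit.} If $\sigma=0$, the limit is zero. Otherwise let $\varphi_\sigma$ be the density of $\zeta$. The process $W(u)-\Cov(W(u),\zeta)\,\zeta/\sigma^2$ is centered and independent of $\zeta$. Therefore
\[
\E W(\zeta)=-\int\Cov(W(u),\zeta)\,\varphi_\sigma'(u)\,du .
\]
We have $\Cov(W_n(u),\zeta_n)=\sqrt{r/\epsilon}\;\E[\psi\,(g_{\tau+\epsilon u}-g_\tau)]$, which is at most $\sqrt{|u|}$ in size. Define
\[
b(x)=\E\Big[\varphi_\sigma\Big(\frac{e-\tau}\epsilon\Big)\,\Big|\,S_d=x\Big],\qquad U=\frac1{\sqrt{r\epsilon}}\sum_{i\in T}\big(b(S_i)-\E b\big).
\]
Dominated convergence and Fubini's theorem give
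\begin{equation}\label{eq:U}
\E W(\zeta)=\lim\sqrt{r/\epsilon}\;\E[\psi b]=\lim\E[U\one\{e>\tau\}].
\end{equation}
Since $e$ is uniform, Jensen's inequality gives
\[
\Var U\le\E b^2/\epsilon\le\int\varphi_\sigma^2=\frac1{2\sqrt\pi\,\sigma}=:v_\sigma^2 .
\]
By Cauchy--Schwarz, the first limit in \eqref{eq:U} is at most $\sigma v_\sigma$.

For a second bound, note that the summands of $U$ tend to zero uniformly because $r\epsilon\to\infty$. So along a further subsequence, $U$ converges in law to $v\cN$ with $v\le v_\sigma$. Then
\[
\E[U\one\{e>\tau\}]\le\alpha vz+\E(U-vz)_+\to\kappa v .
\]
Combining the two bounds,
\[
\E W(\zeta)\le\min\{\sigma,\kappa\}\,v_\sigma\le\sqrt{\sigma\kappa}\;v_\sigma=\big(\kappa/(2\sqrt\pi)\big)^{1/2}.
\]
With \eqref{eq:gap}, \eqref{eq:lim} and the reduction to uniform errors, this proves the upper bound on $g_{\rm iid}$.

\emph{Step 4: An environment that attains the bound.} Let the samples be uniform on $[0,1]$, and let $I=[\tau-\sqrt\epsilon,\tau+\sqrt\epsilon]$. Define $U_0$ like $U$, with $b_0(x)=\varphi_\kappa((x-\tau)/\epsilon)$ in place of $b$. It has a continuous distribution and converges in law to $v_\kappa\cN$. Choose $u_n$ so that $\P(U_0\le u_n)=(\tau-\sqrt\epsilon)/(1-2\sqrt\epsilon)$. Then $u_n\to v_\kappa z$.

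If $S_d\in I$, set $e=S_d$. Otherwise draw $e$ uniformly from the part of $[0,1]$ below $I$ if $U_0\le u_n$, and from the part above $I$ if $U_0>u_n$. Then $e$ is uniform, and
\[
\P(e>\tau\mid S_T)=\sqrt\epsilon+(1-2\sqrt\epsilon)\one\{U_0>u_n\}.
\]

We claim that $\sigma=\kappa$. Let $\chi$ be bounded, with two bounded derivatives. Expanding in one summand of $U_0$ at a time shows that the projection of $\chi(U_0)$ onto centered sums of functions of single samples is $\E[\chi'(v_\kappa\cN)]\,U_0+o(1)$ in $L^2$. Its norm tends to $|\E[\cN\chi(v_\kappa\cN)]|$. Projection is a contraction, so approximating $\one_{(v_\kappa z,\infty)}$ by $\chi$ gives $\sigma=\E[\cN\one\{\cN>z\}]=\kappa$.

It follows that $b=b_0$ on $I$, while both are exponentially small in $1/\epsilon$ outside $I$. Hence $\|U-U_0\|_2\to0$, and \eqref{eq:U} gives
\[
\E W(\zeta)=\lim\E[U_0\one\{U_0>u_n\}]=\kappa v_\kappa=\big(\kappa/(2\sqrt\pi)\big)^{1/2}.
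\]
Only cells with the same target can tie, so $0\le\Psi(q)\le1/n=o(\delta)$. The equality in \eqref{eq:gap} and the limit \eqref{eq:lim} now give the matching lower bound. \qed

\end{document}
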